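\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\LG}{\Lambda_\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\NW}{\mathtt{NW}}

\title[Uniform hyperbolicity of Hilbert geodesic flows]
{A short proof of uniform hyperbolicity for geometrically finite Hilbert
geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

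\begin{document}

\begin{abstract}
Crampon and Marquis proved that the Hilbert geodesic flow of a geometrically
finite manifold with asymptotically hyperbolic cusps is uniformly hyperbolic on
its non-wandering set. We give an elementary, self-contained proof.

The contraction in the cusps comes from differentiating the Euler--Lagrange
equation once. The argument uses neither the hyperbolic geodesic flow nor
curvature, and it gives the exact rate $e^{-t}$ in the cusps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{This note gives a new proof of the main theorem of \cite{CM}. We keep the
definitions of that article, but rely on none of its results.}

\medskip

A properly convex open subset $\Om$ of the real projective space $\PP^n$ carries
a projectively invariant Finsler metric $F$, the Hilbert metric. Suppose that
$\Om$ is strictly convex with $\Cc^1$ boundary. Moving along straight lines at
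unit speed then defines a $\Cc^1$ flow $\ph^t$, with generator $X$, on the bundle
$HM$ of tangent directions of any quotient manifold $M=\Om/\Gamma$. Horospheres
provide it with stable and unstable distributions $E^s$ and $E^u$.

Benoist \cite{Ben} showed that this flow is Anosov when $M$ is compact. Crampon
and Marquis considered geometrically finite manifolds, whose convex core consists
of a compact set and finitely many cusps. They found an example with a zero
Lyapunov exponent \cite[\S8.1]{CM}, so some hypothesis on the cusps is needed.
Theirs, which holds for instance in finite volume, is that the cusps are
\emph{asymptotically hyperbolic}: on each of them, $C^{-1}h\le F\le Ch$ for a
hyperbolic metric $h$ whose geodesics are straight lines.

\begin{theorem}[Crampon--Marquis; Theorem \ref{main} below]\label{intro}
Let $\Om$ be strictly convex with $\Cc^1$ boundary, and let $M=\Om/\Gamma$ be a
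geometrically finite manifold with asymptotically hyperbolic cusps. There are a
$\ph^t$-invariant splitting $THM=\R X\oplus E^s\oplus E^u$ and constants
$A,\chi>0$ such that, over the non-wandering set,
\[
\|d\ph^tZ^s\|\le Ae^{-\chi t}\|Z^s\|,\qquad
\|d\ph^{-t}Z^u\|\le Ae^{-\chi t}\|Z^u\|
\]
for all $Z^s\in E^s$, $Z^u\in E^u$ and $t\ge0$.
\end{theorem}

The difficulty lies in the cusps. In \cite[\S5]{CM}, the flow is treated there as
a time change of the geodesic flow of $h$. This gives two splittings of $THM$ and
two norms on it. One has to bound the angle between the two stable distributions
in the Sasaki metric, differentiate the time change, and follow the $h$-stable
component of an $F$-stable vector.

We need none of these steps. In a chart where the endpoint of a geodesic is at
infinity, the geodesic is $s\mapsto s\nu$ with $s=e^{2t}$, and a stable vector
carried by the flow is a \emph{constant} vector $v$. Let $v^\perp$ be its
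component $h$-orthogonal to $\nu$. Because lines are geodesics of $h$, the ratio
$h(v^\perp)^2/h(\nu)$ is constant along the line. Up to bounded factors,
therefore,
\[
F(v)^2\asymp h(v^\perp)^2=\mathrm{const}\cdot h(\nu)
\asymp\mathrm{const}\cdot F(\nu)=\frac{\mathrm{const}}{2e^{2t}}.
\]
Keeping track of the factors gives the following estimate.

\begin{proposition}[Lemma \ref{cusp}]
If a geodesic stays in a cusp during the time interval $[0,t]$, its stable
vectors satisfy
\[
\frac1{2C^3}\,e^{-t}\|Z\|\le\|d\ph^tZ\|\le2C^3e^{-t}\|Z\|.
\]
\end{proposition}

Our contribution is this treatment of the cusps; its ingredients and the rest of
the argument have earlier sources. The conserved quantity is classical. It comes
from Hamel's equations for metrics with straight geodesics \cite{Ham}; see
\cite{Buc} for first integrals of geodesically equivalent metrics in general. A
similar square root appears in Crampon's formula for the parallel transport of
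the Hilbert metric \cite[\S2]{Cr}. The chart, in which horospheres are translates
of the boundary, is the one used by Cooper, Long and Tillmann \cite{CLT}. The
monotonicity of stable norms and its use on compact sets come from
\cite{Ben,Cr,CM}, and the alternative between compact part and cusps comes from
\cite{CM}. We prove all of these facts below.

The proof in \cite{CM} is the only earlier one we know; later works such as
\cite{Zhu,BZ} quote it. Zhu and Zimmer \cite{ZZ} obtain contracting flows for
relatively Anosov representations, with norms constructed for that purpose.
Theorem~\ref{intro} concerns the Hilbert norm, and depends on $\Om$ as well as
on $\Gamma$.

\subsection*{Plan}
Sections 2 to 4 contain the definitions and describe the flow in the chart just
mentioned. Section 5 proves the theorem. In Section 6 we read off, in the same
chart, its consequence for the regularity of $\dO$.

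\section{Hilbert geometries}

Throughout, $\Om\subset\PP^n$, $n\ge2$, is an open set which is bounded and
strictly convex in some affine chart, and whose boundary is of class $\Cc^1$.

\subsection{Distance and horospheres}
If $q,x,y,p$ lie in this order on a line, with $x,y\in\Om$ and $p,q\in\dO$, the
Hilbert distance is
\[
d_\Om(x,y)=\frac12\ln\frac{|qy|\,|px|}{|qx|\,|py|}.
\]
It is induced by the field of norms
\begin{equation}\label{F}
F(x,v)=\frac12\Big(\frac1{r_+}+\frac1{r_-}\Big),\qquad
r_\pm=\sup\{r>0 : x\pm rv\in\Om\}.
\end{equation}
With $1/\infty=0$, this formula holds in every affine chart containing $\Om$.

Let $(x_t)_{t\ge0}$ be the unit speed ray from $x\in\Om$ to $p\in\dO$. The
\emph{horosphere} $\Hh_p(x)$ is the zero set of the Busemann function
\[
y\longmapsto b_p(x,y)=\lim_{t\to+\infty}\big(d_\Om(y,x_t)-t\big).
\]

\subsection{Limit set}
Let $\Gamma$ be a discrete torsion-free group of projective automorphisms of
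$\Om$, and let $M=\Om/\Gamma$. The \emph{limit set} $\LG\subset\dO$ is the set of
accumulation points of any orbit $\Gamma x$, $x\in\Om$. The \emph{convex core}
$C(M)$ is the image in $M$ of the intersection of $\Om$ with the closed convex
hull of $\LG$.

\section{The geodesic flow}

\subsection{Generalities}\label{chart}
Let $\pi:H\Om\to\Om$ be the bundle of tangent half-lines. A point $w=(x,[\xi])$
of $H\Om$ determines an oriented chord, from $x^-\in\dO$ to $x^+\in\dO$. The flow
$\ph^t$ moves $w$ along this chord at unit speed, and we write
$x_t=\pi\ph^t(w)$. Chords are transverse to $\dO$, so $x^\pm$ are $\Cc^1$
functions of $w$ and the flow is $\Cc^1$. The flip $\sigma(x,[\xi])=(x,[-\xi])$
satisfies $\sigma\ph^t=\ph^{-t}\sigma$.

Given $w$, send the tangent hyperplane $T_{x^+}\dO$ to infinity. By strict
convexity, $x^+$ is the only point of $\overline\Om$ at infinity. Choose affine
coordinates $(z,s)\in\R^{n-1}\times\R$ in which
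\[
x^-=(0,0),\qquad T_{x^-}\dO=\{s=0\},\qquad x=(0,1).
\]
We call this a \emph{chart at $w$}, and write $\nu=(0,1)$ for the vertical
vector. Note that $\Om\subset\{s>0\}$. Each vertical line passes through $x^+$
transversally to $\dO$, so it meets $\Om$ in an upward half-line. Hence
\[
\Om=\{(z,s):s>f(z)\},
\]
where $f$ is a strictly convex $\Cc^1$ function on all of $\R^{n-1}$, with
$f(0)=0$ and $d_0f=0$. By \eqref{F}, the norm of $\nu$ at the point
$(z,f(z)+\rho)$ is $1/(2\rho)$. On upward vertical directions, $\ph^t$ is
therefore the map
\begin{equation}\label{flow}
(z,f(z)+\rho)\longmapsto(z,f(z)+e^{2t}\rho).
\end{equation}
In particular $x_t=e^{2t}\nu$.

The horospheres based at $x^+$ are the graphs of the functions $f+\rho$,
$\rho>0$. Indeed, let $y=(z,f(z)+\rho)$ and $y_t=x_t+(z,f(z))$. As $t\to+\infty$
the translates $\Om-x_t$ exhaust $\R^n$, so $d_\Om(x_t,y_t)\to0$. Since
$d_\Om(y,y_t)=|t-\frac12\ln\rho|$, we get $b_{x^+}(x,y)=-\frac12\ln\rho$.

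\subsection{Stable and unstable manifolds}
Set
\[
W^s(w)=\{(y,[yx^+]):y\in\Hh_{x^+}(x)\},\qquad
W^u(w)=\{(y,[x^-y]):y\in\Hh_{x^-}(x)\},
\]
and let $E^s(w)$ and $E^u(w)$ be the tangent spaces at $w$ of these $\Cc^1$
submanifolds. The flip exchanges $E^s$ and $E^u$.

\begin{lemma}\label{stable}
The distributions $E^s$ and $E^u$ are continuous and $\ph^t$-invariant, and
$TH\Om=\R X\oplus E^s\oplus E^u$. If $Z\in E^s(w)$ is non-zero, then in a chart
at $w$ the vector $v=d\pi\,d\ph^tZ$ is horizontal, non-zero and independent of
$t$, and $t\mapsto F(x_t,v)$ is strictly decreasing.
\end{lemma}

\begin{proof}
In a chart at $w$, the manifold $W^s(\ph^tw)$ is the graph of $f+e^{2t}$,
equipped with the constant direction $[\nu]$. By \eqref{flow}, $\ph^t$ maps
$W^s(w)$ onto it by a vertical translation. So $E^s$ is invariant and $v$ does
not depend on $t$. The flip gives the invariance of $E^u$.

As $d_0f=0$, the map $d\pi$ identifies $E^s(w)$ with the horizontal hyperplane
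$P\subset T_x\Om$. In projective terms, $P$ is tangent to the hyperplane spanned
by $x$ and $T_{x^+}\dO\cap T_{x^-}\dO$. This description is continuous in $w$ and
symmetric in $x^\pm$. Thus $E^s(w)$ and $E^u(w)$ are the images of $P$ under the
differentials of $y\mapsto(y,[yx^+])$ and $y\mapsto(y,[x^-y])$, and both are
continuous in $w$. If directions near $[\nu]$ are written $[(\zeta,1)]$, these
two sections are $\zeta=0$ and $\zeta=z/s$. In the coordinates $(z,s,\zeta)$ we
obtain
\[
X(w)=(0,2,0),\qquad E^s(w)=\{(v,0,0)\},\qquad E^u(w)=\{(v,0,v)\},
\]
where $v$ ranges over $P=\R^{n-1}$. This proves the splitting.

Finally, $F(x_t,v)=\frac12(1/r_++1/r_-)$, where $f(\pm r_\pm v)=e^{2t}$. Both
functions $r\mapsto f(\pm rv)$ are increasing bijections of $[0,\infty)$, so
$r_+$ and $r_-$ increase strictly with $t$.
\end{proof}

We use the norm
$\|\lambda X+Z^s+Z^u\|=\big(\lambda^2+F(d\pi Z^s)^2+F(d\pi Z^u)^2\big)^{1/2}$ on
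$TH\Om$. It is continuous and invariant under the flip. As in \cite{CM}, it is
equal to $F\circ d\pi$ on $E^s$ and on $E^u$, so that in Lemma~\ref{stable}
\begin{equation}\label{norm}
\|d\ph^tZ\|=F(e^{2t}\nu,v).
\end{equation}
All these objects descend to $HM=H\Om/\Gamma$.

\subsection{Non-wandering set}\label{nw}
The orbits in the non-wandering set $\NW\subset HM$ project into $C(M)$. Indeed,
if $w\in H\Om$ lifts a point of $\NW$, there are $w_k\to w$, $t_k\to+\infty$ and
$\gamma_k\in\Gamma$ with $\gamma_k^{-1}\ph^{t_k}w_k\to w$. The points
$\pi\ph^{t_k}w_k$ tend to $x^+$, and their Hilbert distance to $\gamma_kx$ tends
to $0$. In a chart where $\Om$ is bounded, so does their Euclidean distance, by
\eqref{F}. Hence $x^+\in\LG$. Since the flip preserves $\NW$, also $x^-\in\LG$.

\section{Geometrically finite manifolds}

We refer to \cite{CM0} for geometrical finiteness. No result of that theory is
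needed here, because the decomposition of the convex core is part of the
hypothesis of Theorem~\ref{intro}.

\begin{definition}[{\cite[\S4.3]{CM}}]\label{ah}
A geometrically finite manifold $M$ has \emph{asymptotically hyperbolic cusps}
if its convex core is a disjoint union
\[
C(M)=K\sqcup\Cc_1\sqcup\dots\sqcup\Cc_l
\]
of a compact set and finitely many cusps, and if each $\Cc_i$ carries a
hyperbolic metric $h_i$ such that
\begin{enumerate}
\item[(a)] the unparametrized geodesics of $h_i$ are the straight lines;
\item[(b)] $C^{-1}h_i\le F\le Ch_i$ for some constant $C\ge1$.
\end{enumerate}
\end{definition}

A cusp is the part of $C(M)$ covered by an open horoball based at a parabolic
point. We only use that the cusps are disjoint and open in $C(M)$, so that a path
in $C(M)\smallsetminus K$ stays in one of them. The metric $h_i$ is a smooth
Riemannian metric defined near $\Cc_i$, which we regard as a field of norms on
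the spaces $T_xM$. Conditions (a) and (b) will be used only at points
$x\in\Cc_i$. We take the same $C$ for all cusps.

\section{Uniform hyperbolicity of the geodesic flow}

\begin{theorem}\label{main}
Let $M$ be a geometrically finite manifold with asymptotically hyperbolic cusps.
There are $A,\chi>0$ such that, for all $w\in HM$ and $t\ge0$,
\begin{align*}
\|d\ph^tZ\|&\le Ae^{-\chi t}\|Z\|
 &&\text{if } Z\in E^s(w)\text{ and }\pi\ph^{[0,t]}(w)\subset C(M),\\
\|d\ph^{-t}Z\|&\le Ae^{-\chi t}\|Z\|
 &&\text{if } Z\in E^u(w)\text{ and }\pi\ph^{[-t,0]}(w)\subset C(M).
\end{align*}
\end{theorem}

By Lemma~\ref{stable} and \S\ref{nw}, this contains Theorem~\ref{intro}. The
cusps are handled by the next lemma, which we prove after deducing the theorem.

\begin{lemma}\label{cusp}
If $t\ge0$, $\pi\ph^{[0,t]}(w)\subset\Cc_i$ and $Z\in E^s(w)$, then
\[
\frac1{2C^3}\,e^{-t}\|Z\|\le\|d\ph^tZ\|\le2C^3e^{-t}\|Z\|.
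\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The unit stable vectors over $K$ form a compact set. On it, the continuous
function $Z\mapsto\|d\ph^1Z\|$ is less than $1$ by Lemma~\ref{stable}, so it is
bounded by some $a\in(0,1)$. Put $T=1+\ln(2C^3/a)$.

Let $Z\in E^s(w)$ with $\pi\ph^{[0,T]}(w)\subset C(M)$. The function
$N(t)=\|d\ph^tZ\|$ is non-increasing. If $\pi\ph^\tau(w)\in K$ for some
$\tau\in[0,T-1]$, then
\[
N(T)\le N(\tau+1)\le aN(\tau)\le aN(0).
\]
Otherwise the geodesic stays in one cusp during $[0,T-1]$, and Lemma~\ref{cusp}
gives
\[
N(T)\le N(T-1)\le2C^3e^{-(T-1)}N(0)=aN(0).
\]
Iterating, $N(t)\le a^{\lfloor t/T\rfloor}N(0)$ as long as the geodesic remains
in $C(M)$. This is the first inequality, with $A=1/a$ and $\chi=\ln(1/a)/T$. The
flip gives the second.
\end{proof}

Lemma~\ref{cusp} rests on the following conservation law.

\begin{lemma}\label{hamel}
Let $h$ be the norm of a Riemannian metric, in an affine chart, whose
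unparametrized geodesics are straight lines. Fix vectors $\nu\ne0$ and $v$, and
let $v^\perp=v^\perp(x)$ be the component of $v$ that is $h$-orthogonal to $\nu$
at $x$. Then $h(x,v^\perp)^2/h(x,\nu)$ is constant on every segment parallel to
$\nu$.
\end{lemma}

\begin{proof}
Write $\partial_\eta$ and $D_\eta$ for the derivatives of $h(x,\xi)$ in the
direction $\eta$, with respect to $x$ and to $\xi$ respectively. Length does not
depend on the parametrization, so every line $s\mapsto x+s\xi$ satisfies the
Euler--Lagrange equation of the length functional:
\[
(\partial_\xi D_vh)(x,\xi)=(\partial_vh)(x,\xi).
\]
Take $\xi=\nu+\eps v$ and differentiate at $\eps=0$. At $(x,\nu)$ this gives
\[
\partial_vD_vh+\partial_\nu D_v^2h=D_v\partial_vh,
\qquad\text{that is,}\qquad \partial_\nu D_v^2h=0.
\]
If $\langle\cdot,\cdot\rangle$ denotes the scalar product of $h$ at $x$, then
\[
D_v^2h(x,\nu)=\frac{h(x,v)^2}{h(x,\nu)}-\frac{\langle\nu,v\rangle^2}{h(x,\nu)^3}
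=\frac{h(x,v^\perp)^2}{h(x,\nu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{cusp}]
Lift $w$, $Z$ and $h=h_i$ to $\Om$, take a chart at $w$, and let $v=d\pi Z$. The
geodesic segment is $\{s\nu:1\le s\le e^{2t}\}$. The norms below are taken at its
point $s\nu$, where $F(\nu)=1/(2s)$.

Write $v^\perp=v+\lambda\nu$. Since $v$ is horizontal and $\Om$ lies in the upper
half-space, one of the two numbers $r_\pm$ attached to $v^\perp$ in \eqref{F} is
at most $s/|\lambda|$. So $F(v^\perp)\ge|\lambda|/(2s)=F(\lambda\nu)$, and the
triangle inequality gives $F(v)\le2F(v^\perp)$. Together with
$h(v^\perp)\le h(v)$ and condition (b), this yields
\[
C^{-1}h(v^\perp)\le F(v)\le2C\,h(v^\perp),
\qquad \frac1{2Cs}\le h(\nu)\le\frac C{2s}.
\]
By Lemma~\ref{hamel}, $h(v^\perp)^2=\kappa\,h(\nu)$ with $\kappa$ independent of
$s$. Therefore
\[
\frac\kappa{2C^3}\le s\,F(s\nu,v)^2\le2C^3\kappa\qquad(1\le s\le e^{2t}).
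\]
By \eqref{norm}, the middle term is $\|Z\|^2$ at $s=1$ and $e^{2t}\|d\ph^tZ\|^2$
at $s=e^{2t}$. Each of these two values is thus at most $4C^6$ times the other.
Taking square roots proves the lemma.
\end{proof}

\begin{remark}
An upper bound with the rate $e^{-t}$ in the cusps is stated at the end of
Section~5 of the arXiv version of \cite{CM}. The bound $\alpha(w,t)\ge t/C$ on
the time change that is used there gives, by itself, only $e^{-t/C}$, which is
enough for the theorem. Lemma~\ref{cusp} establishes the rate $e^{-t}$ and shows
that it is exact.
\end{remark}

\section{Regularity of the boundary}

The same chart gives the consequence drawn in \cite[\S7]{CM}. We say that $\dO$
is $\Cc^{1+\eps}$ at $p$ if, in an affine chart containing $p$, the distance from
$y\in\dO$ to $T_p\dO$ is $O(|y-p|^{1+\eps})$ as $y\to p$.

\begin{corollary}
Let $M$ be as in Theorem~\ref{main}, with non-empty convex core, and let
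$\chi\in(0,1)$ be the exponent found in its proof. Then $\dO$ is $\Cc^{1+\eps}$
at every point of $\LG$, with $\eps=\chi/(2-\chi)$.
\end{corollary}

\begin{proof}
Given $p\in\LG$, choose $w$ with $x^+=p$ and with $x$ in the convex hull of
$\LG$, and take a chart at $w$. Let $(z,s)\in\dO$ with $s\ge1$, and put
$v=z/|z|$. By \eqref{F}, \eqref{norm} and Theorem~\ref{main},
\[
\frac1{2|z|}\le F(s\nu,v)\le As^{-\chi/2}F(x,v).
\]
So $s^{\chi/2}\le B|z|$ for a constant $B$. The coordinates $(z',s')=(z/s,1/s)$
define an affine chart centred at $p$, in which $T_p\dO=\{s'=0\}$. There the
inequality reads $0<s'\le(B|z'|)^{2/(2-\chi)}$.
\end{proof}

\end{document}
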